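\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bu}{\bullet}
\newcommand{\bK}{\bar K}
\newcommand{\bG}{\bar G}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[The Johnson morphism for extended N-series]{A short construction of the Johnson morphism\\ for extended N-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro and Massuyeau proved that an action of one extended N-series on another induces a morphism of extended graded Lie algebras, which is injective exactly for the Johnson filtration. We give a short, self-contained proof of this theorem. The Leibniz rules and the bracket formula are read off from one commutator identity, which treats degree zero together with the positive degrees. The Lie algebra of derivations is cut out of a semidirect product by an invariance condition, so that its axioms need no separate verification.
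\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a filtered group that is close to the identity has a leading term, which is a derivation of the associated graded Lie algebra. This idea grew out of the work of Andreadakis \cite{A} on free groups and of Johnson \cite{J} on surfaces, and Morita \cite{M} assembled the resulting homomorphisms into a morphism of Lie algebras. See \cite{Ku} for a recent survey. Habiro and Massuyeau \cite{HM} extended the construction to filtrations whose top quotient is an arbitrary group, a generality needed for the handlebody group \cite{HM2}.

The aim of this note is to simplify the proof of their main theorem.

\subsection{The Johnson morphism}

An extended N-series $K_*$ has an associated graded object $\bK_\bu$, consisting of a group $\bK_0$ acting on a graded Lie algebra $\bK_+$. Such an object is called an eg-Lie algebra. Its automorphisms and derivations form another eg-Lie algebra $\Der_\bu(\bK_\bu)$ \cite[Theorems 5.2 and 5.3]{HM}. When an extended N-series $G_*$ acts on $K_*$, the leading terms of the action form a morphism
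\[
\bar\tau_\bu:\bG_\bu\longrightarrow\Der_\bu(\bK_\bu),
\]
and injectivity of $\bar\tau_\bu$ characterizes the Johnson filtration \cite[Theorem 6.4]{HM}. We prove all of this, over $\mathbb Z$ and with no added hypothesis, in Theorems \ref{thm:der} and \ref{thm:main}.

\subsection{Earlier proofs}

The proof in \cite{HM} checks the axioms one at a time, first for $\Der_\bu(\bK_\bu)$ and then for $\bar\tau_\bu$. Habiro and Vera \cite{HV} use the same method for filtrations indexed by ordered monoids.

The simplest earlier argument that we know is due to Darn\'e \cite[\S\S1.3--1.4]{D}; see also \cite{DS}. It is written for ordinary N-series. One shows that the subgroups $K_i\rtimes G_i$ form an N-series, applies to it Lazard's theorem \cite{L} that the associated graded is a Lie algebra, and proves that passing to the associated graded is exact. This gives a split extension of Lie algebras, which is classified by the Johnson morphism. Darn\'e remarks that the argument carries over to extended N-series, because the derivation eg-Lie algebra constructed in \cite{HM} classifies actions. Thus this route to the full theorem also requires that construction and its universal property.

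\subsection{The present proof}

We use two observations.

The first is that comparing ${}^{gh}a$ with ${}^{hg}a$ gives an identity, \eqref{eq:key} below, whose three factors are the three terms in the bracket of derivations. The same identity, with one automorphism replaced by an element of $K_0$, gives both Leibniz rules. No auxiliary filtration, exactness statement or universal property is needed. Lazard's theorem is not needed either: it comes out as the case of $K_*$ acting on itself.

The second is that the bracket of derivations is the bracket of an ordinary semidirect product $P$ of Lie algebras, in which the two axioms involving degree zero together express invariance modulo an ideal. Invariant elements are closed under brackets, and the Jacobi identity is inherited from $P$. This replaces the computations of \cite[\S5]{HM}.

The ingredients are classical. Identity \eqref{eq:key} is a variant of the Hall--Witt identity, and the second observation adapts dimension shifting in group cohomology \cite[III.7]{B}. The definitions and the statements are those of \cite{HM}, and Lemma \ref{lem:add} and the injectivity criterion are proved in the usual way, as they are there.

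\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the commutator identities and the definitions. Section \ref{sec:der} constructs the target of the Johnson morphism, and Section \ref{sec:johnson} constructs the morphism.

\section{Preliminaries in group theory}\label{sec:prelim}

In this section, we prove the basic identity and recall the terminology of \cite{HM}.

\subsection{Commutators}

In any group, write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that ${}^xy=[x,y]\,y$. Expanding both sides gives
\begin{equation}\label{eq:add}
[x,yz]=[x,y]\cdot{}^y[x,z],\qquad [xy,z]={}^x[y,z]\cdot[x,z].
\end{equation}

\begin{lemma}
Any three elements $x,y,z$ of a group satisfy
\begin{equation}\label{eq:key}
\big[[x,y],{}^{yx}z\big]
=\big[x,[y,z]\big]\cdot\big[[x,z],[y,z]\big]^{-1}\cdot\big[y,[x,z]\big]^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=[x,z]$ and $v=[y,z]$. Then
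\[
{}^{xy}z={}^x(vz)=[x,v]\,vuz,\qquad {}^{yx}z={}^y(uz)=[y,u]\,uvz.
\]
As $[x,y]\,yx=xy$, the left side of \eqref{eq:key} is
${}^{xy}z\,({}^{yx}z)^{-1}=[x,v]\,[u,v]^{-1}\,[y,u]^{-1}$.
\end{proof}

\subsection{Extended N-series and their actions}

An \emph{extended N-series} $K_*$ is a chain of groups $K_0\ge K_1\ge\cdots$ with $[K_i,K_j]\subset K_{i+j}$ for all $i,j\ge0$. An \emph{action} of an extended N-series $G_*$ on $K_*$ is an action of $G_0$ on $K_0$ by automorphisms with
\[
[G_m,K_i]\subset K_{m+i}\qquad(m,i\ge0).
\]
Commutators are taken in the group $K_0\rtimes G_0$, where ${}^ga=g(a)$ and $[g,a]=g(a)a^{-1}$ for $g\in G_0$, $a\in K_0$. Conjugation, for instance, is an action of $K_*$ on itself. The \emph{Johnson filtration} $G_0=\F_0\supset\F_1\supset\cdots$ is given by
\[
\F_m=\{g\in G_0\mid [g,K_i]\subset K_{m+i}\text{ for all }i\ge0\}.
\]

Put $\bK_i=K_i/K_{i+1}$, and write $\bar a\in\bK_i$ for the class of $a\in K_i$. By the inclusions above, $K_0$ and $G_0$ act on every $\bK_i$, and
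\begin{equation}\label{eq:triv}
\text{$K_1$ and $G_1$ act trivially on $\bK_i$ for all $i\ge0$.}
\end{equation}
In particular $\bK_i$ is abelian for $i\ge1$, and we then write it additively.

\subsection{Extended graded Lie algebras}

An \emph{extended graded Lie algebra}, or \emph{eg-Lie algebra}, $L_\bu$ is a graded Lie algebra $L_+=\bigoplus_{i\ge1}L_i$ over $\mathbb Z$ together with a group $L_0$ acting on it by graded automorphisms $y\mapsto{}^ay$. A \emph{morphism} is a family of group homomorphisms, one in each degree $i\ge0$, respecting the bracket and the action.

For an extended N-series $K_*$, we equip $\bK_\bu=(\bK_i)_{i\ge0}$ with the conjugation action of $\bK_0$ and the bracket
\begin{equation}\label{eq:gr}
[\bar a,\bar b]=\overline{[a,b]}\in\bK_{i+j}\qquad(a\in K_i,\ b\in K_j,\ i,j\ge1).
\end{equation}
We will see in Corollary \ref{cor:lazard} that this is an eg-Lie algebra.

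\section{The derivation eg-Lie algebra}\label{sec:der}

In this section, we describe the derivations of an eg-Lie algebra $L_\bu$ by an invariance condition.

\begin{definition}
A \emph{derivation} of $L_\bu$ of degree $m\ge1$ is a pair $d=(d_0,d_+)$, where $d_0:L_0\to L_m$ is a map and $d_+$ is a degree $m$ derivation of $L_+$, such that
\begin{align}
d_0(ab)&=d_0(a)+{}^a(d_0(b)),\label{eq:D1}\\
d_+({}^ay)&=[d_0(a),{}^ay]+{}^a(d_+(y))\label{eq:D2}
\end{align}
for $a,b\in L_0$ and $y\in L_+$. These pairs form an abelian group $\Der_m(L_\bu)$. We also put $\Der_0(L_\bu)=\Aut(L_\bu)$.
\end{definition}

\begin{theorem}[{\cite[Theorems 5.2 and 5.3]{HM}}]\label{thm:der}
The groups $\Der_m(L_\bu)$, $m\ge0$, form an eg-Lie algebra $\Der_\bu(L_\bu)$, with action ${}^fd=fdf^{-1}$ and bracket
\begin{equation}\label{eq:bracket}
\begin{aligned}
{}[d,d']_+&=d_+d'_+-d'_+d_+,\\
[d,d']_0(a)&=d_+(d'_0(a))-d'_+(d_0(a))-[d_0(a),d'_0(a)].
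\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $D$ be the graded Lie algebra of positive-degree derivations of $L_+$. Let $M_m$ be the group of all maps $L_0\to L_m$, and give $M=\bigoplus_{m\ge1}M_m$ the pointwise bracket. Then $D$ acts on $M$ by derivations through composition. Form the graded Lie algebra
\[
P=M\rtimes D,\qquad [\delta,u]=\delta\circ u\quad(\delta\in D,\ u\in M),
\]
and identify each pair $d=(d_0,d_+)\in M_m\times D_m$ with $d_+-d_0\in P_m$. Then \eqref{eq:bracket} is the bracket of $P$. We show that the derivations form a subalgebra.

The construction of $P$ uses only the Lie algebra $L_+$ and the \emph{set} $L_0$. Hence each $a\in L_0$, acting on that set by left translation, induces an automorphism of $P$:
\[
(a\cdot\delta)({}^ay)={}^a(\delta(y)),\qquad (a\cdot u)(ab)={}^a(u(b)).
\]
For $x\in L_+$, let $c_x\in M$ be the constant map with value $x$, and put $\iota(x)=\ad x-c_x$. Since $[\delta,\iota(x)]=\iota(\delta(x))$ and $[\iota(x),u]=0$, the graded subgroup $I=\iota(L_+)$ is an ideal of $P$.

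We claim that $d\in P_m$ is a derivation of $L_\bu$ if and only if
\begin{equation}\label{eq:inv}
d_0(1)=0\qquad\text{and}\qquad a\cdot d\equiv d\pmod I\quad\text{for all }a\in L_0.
\end{equation}
Indeed, the equation $d-a\cdot d=\iota(x)$ says that, for all $b\in L_0$ and $y\in L_+$,
\[
d_0(ab)-{}^a(d_0(b))=x,\qquad d_+({}^ay)-{}^a(d_+(y))=[x,{}^ay].
\]
A derivation satisfies this with $x=d_0(a)$, and has $d_0(1)=0$ by \eqref{eq:D1}. Conversely, if \eqref{eq:inv} holds, then taking $b=1$ forces $x=d_0(a)$, which gives \eqref{eq:D1} and \eqref{eq:D2}.

The first condition in \eqref{eq:inv} is preserved by the bracket \eqref{eq:bracket}. So is the second, since for each $a$ it says that two Lie homomorphisms $P\to P/I$ agree on $d$. Thus $\bigoplus_{m\ge1}\Der_m(L_\bu)$ is a graded Lie subalgebra of $P$.

Finally, $\Aut(L_\bu)$ also acts on the Lie algebra $L_+$ and on the set $L_0$, hence on $P$ by the Lie automorphisms $d\mapsto fdf^{-1}$. These preserve \eqref{eq:D1} and \eqref{eq:D2}, because $f$ respects every operation of $L_\bu$ occurring there.
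\end{proof}

\section{The Johnson homomorphisms of an action}\label{sec:johnson}

In this section, we fix an action of an extended N-series $G_*$ on an extended N-series $K_*$, and we prove the main theorem.

\subsection{Johnson homomorphisms}

For $g\in G_m$ and $a\in K_i$, $i\ge0$, define an element of $\bK_{m+i}$ by
\begin{equation}\label{eq:tau}
\tau_m(g)(\bar a)=
\begin{cases}
\ \overline{{}^ga}&(m=0),\\[2pt]
\ \overline{[g,a]}&(m\ge1).
\end{cases}
\end{equation}
Thus $\tau_0$ is just the action of $G_0$ on the groups $\bK_i$.

\begin{lemma}\label{lem:add}
Let $m\ge1$. The map $\tau_m(g):\bK_i\to\bK_{m+i}$ is well defined. It is additive if $i\ge1$, and satisfies \eqref{eq:D1} if $i=0$. Moreover, $\tau_m(gh)=\tau_m(g)+\tau_m(h)$ for $g,h\in G_m$, and $\tau_m$ vanishes on $G_{m+1}$.
\end{lemma}

\begin{proof}
For $a,b\in K_i$, \eqref{eq:add} gives $\overline{[g,ab]}=\overline{[g,a]}+{}^a\overline{[g,b]}$ in $\bK_{m+i}$. The last term vanishes for $b\in K_{i+1}$, so $\tau_m(g)$ is well defined. The same equation is \eqref{eq:D1} for $i=0$ and, by \eqref{eq:triv}, additivity for $i\ge1$. The second identity in \eqref{eq:add} and \eqref{eq:triv} give additivity in $g$. The last assertion is the inclusion $[G_{m+1},K_i]\subset K_{m+i+1}$.
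\end{proof}

Applied to the action of $K_*$ on itself, the lemma shows that the bracket \eqref{eq:gr} is well defined and biadditive. All the remaining relations come from \eqref{eq:key}.

\begin{proposition}\label{prop:key}
Let $g\in G_m$, $h\in G_n$ with $m,n\ge1$, and put $d=\tau_m(g)$, $d'=\tau_n(h)$. For $a\in K_i$ and $b\in K_j$ with $i\ge0$, $j\ge1$, we have
\begin{align}
\tau_{m+n}([g,h])(\bar a)&=
\begin{cases}
dd'(\bar a)-d'd(\bar a)&(i\ge1),\\
dd'(\bar a)-d'd(\bar a)-[d(\bar a),d'(\bar a)]&(i=0),
\end{cases}\label{eq:hom}\\
d([\bar a,\bar b])&=[d(\bar a),\bar b]+[\bar a,d(\bar b)]\qquad(i\ge1),\label{eq:leib}\\
d({}^{\bar a}\bar b)&=[d(\bar a),{}^{\bar a}\bar b]+{}^{\bar a}(d(\bar b))\qquad(i=0).\label{eq:leib0}
\end{align}
\end{proposition}

\begin{proof}
Take $(x,y,z)=(g,h,a)$ in \eqref{eq:key}, and read it in $\bK_{m+n+i}$. By \eqref{eq:triv}, the left side is $\tau_{m+n}([g,h])(\bar a)$. The outer factors on the right are $dd'(\bar a)$ and $-d'd(\bar a)$. The middle factor lies in $K_{m+n+2i}$, so it contributes $0$ if $i\ge1$, and it contributes $-[d(\bar a),d'(\bar a)]$ if $i=0$. This is \eqref{eq:hom}.

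Now take $(x,y,z)=(g,a,b)$, and read \eqref{eq:key} in $\bK_{m+i+j}$. The middle factor lies in $K_{m+i+2j}$ and contributes $0$. Since ${}^{ag}\bar b={}^a\bar b$ by \eqref{eq:triv}, we get
\[
[d(\bar a),{}^a\bar b]=d\big(\,\overline{[a,b]}\,\big)-\overline{[a,[g,b]]}.
\]
If $i\ge1$, then ${}^a\bar b=\bar b$ and this is \eqref{eq:leib}. If $i=0$, the right side equals
\[
d({}^{\bar a}\bar b-\bar b)-\big({}^{\bar a}(d(\bar b))-d(\bar b)\big)
=d({}^{\bar a}\bar b)-{}^{\bar a}(d(\bar b)),
\]
and we obtain \eqref{eq:leib0}.
\end{proof}

\begin{corollary}[Lazard \cite{L}]\label{cor:lazard}
For every extended N-series $K_*$, the family $\bK_\bu$ is an eg-Lie algebra.
\end{corollary}

\begin{proof}
The bracket is alternating because $[a,a]=1$ and $[a,b]=[b,a]^{-1}$. The Jacobi identity is then \eqref{eq:leib} for the action of $K_*$ on itself. Conjugation preserves commutators, so $\bK_0$ acts by Lie automorphisms.
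\end{proof}

\subsection{The Johnson morphism}

It remains to collect these formulas.

\begin{theorem}[{\cite[Theorem 6.4]{HM}}]\label{thm:main}
For any action of an extended N-series $G_*$ on an extended N-series $K_*$, the maps \eqref{eq:tau} induce a morphism of eg-Lie algebras
\[
\bar\tau_\bu:\bG_\bu\longrightarrow\Der_\bu(\bK_\bu).
\]
It is injective if and only if $G_m=\F_m$ for all $m\ge0$.
\end{theorem}

\begin{proof}
An element of $G_0$ preserves products, commutators and conjugates in $K_0$, so it acts on $\bK_\bu$ by an automorphism. By \eqref{eq:triv}, $\tau_0$ induces a homomorphism $\bar\tau_0:\bG_0\to\Aut(\bK_\bu)$. For $m\ge1$, Lemma \ref{lem:add}, \eqref{eq:leib} and \eqref{eq:leib0} say that $\tau_m$ induces a homomorphism $\bar\tau_m:\bG_m\to\Der_m(\bK_\bu)$. These preserve brackets by \eqref{eq:hom}. For $f\in G_0$ and $g\in G_m$, the equality $[{}^fg,{}^fa]={}^f[g,a]$ gives
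\[
\tau_m({}^fg)=\tau_0(f)\,\tau_m(g)\,\tau_0(f)^{-1}
\]
on every $\bK_i$, $i\ge0$. Hence $\bar\tau_\bu$ is a morphism.

By \eqref{eq:tau}, $\ker\tau_m=G_m\cap\F_{m+1}$ for all $m\ge0$. So $\bar\tau_\bu$ is injective if and only if
\[
G_{m+1}=G_m\cap\F_{m+1}\qquad\text{for all }m\ge0.
\]
Since $G_0=\F_0$ and $\F_*$ is descending, this recursion has the unique solution $G_m=\F_m$.
\end{proof}

\begin{remark}
Identity \eqref{eq:key} also shows that $\F_*$ is an extended N-series, for any group $G_0$ acting on $K_0$ and preserving each $K_i$. This fact goes back to Kaloujnine; see \cite[\S1.3]{D} and \cite[Proposition 3.1]{HM}. Indeed, $\F_m$ is a subgroup, being the kernel of the action of $G_0$ on $\prod_iK_i/K_{m+i}$. For $(x,y,z)\in\F_m\times\F_n\times K_i$, the right side of \eqref{eq:key} lies in $K_{m+n+i}$. As ${}^{yx}z$ runs through $K_i$ when $z$ does, we get $[x,y]\in\F_{m+n}$. Thus Theorem \ref{thm:main} embeds the associated graded of every Johnson filtration in $\Der_\bu(\bK_\bu)$.
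\end{remark}

\end{document}
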